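\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\bW}{\mathbf W}
\newcommand{\bL}{\mathbf L}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fF}{\mathfrak F}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dirac}{\partial\!\!\!/}
\newcommand{\Dirac}{D\!\!\!\!/\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

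\begin{document}

\title{Seiberg-Witten-Floer Homology and Gluing Formulae\\ without Exponential Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Carey and Wang on the Seiberg-Witten-Floer homology of a 3-manifold with a non-torsion $\spinc$ structure, and on the invariants of a 4-manifold split along it. Both follow, over $\Z$, from one gluing statement for isolated solutions.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

Carey and Wang \cite{CW} constructed the Floer homology of a 3-manifold with a non-torsion $\spinc$ structure, and expressed the Seiberg-Witten invariants of a split 4-manifold as a pairing in it. This paper reproves both results. As usual, the complex is generated by monopoles and its differential counts perturbed flowlines of the Chern-Simons-Dirac functional. What changes is the analysis. The established approach \cite{CW,MW,KM,Fr2} proves exponential decay, compactifies the moduli spaces by broken solutions, and describes neighbourhoods of the broken strata. We replace all this by one application of the contraction mapping theorem (Proposition \ref{glue}). Three choices make that possible.
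\begin{enumerate}
\item Sections are measured by the \emph{supremum} of their Sobolev norms over pieces of fixed length. In this norm a sequence of solutions that breaks is automatically close to the splice of its limit. No rate of decay is needed.
\item Only the curvature equation is perturbed, and the perturbation need not be a gradient. Local compactness then comes from the maximum principle, as on a closed 4-manifold.
\item One-dimensional moduli spaces are truncated, by bounding the functional on a distant slice, instead of being compactified. The boundary of the truncated space is a set of isolated solutions on a long neck. So $\partial^2=0$, the chain maps and the chain homotopies need no gluing theorem of their own.
\end{enumerate}

Section 2 recalls the monopole equations and lists the results that we quote. Section 3 contains the analysis and proves the following theorem.

Throughout, $Y$ is a closed connected oriented 3-manifold and $\ft$ is a $\spinc$ structure on it with $c_1(\ft)$ non-torsion. Put $H=H^1(Y;\Z)$ and $n(u)=\la u\cup c_1(\ft),[Y]\ra$ for $u\in H$. Then $n(H)=d\Z$, where $d>0$ is the divisibility of $c_1(\ft)$. For a connected manifold $M$ put
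\[
\bA(M)=\Z[U]\otimes\Lambda^*\bigl(H_1(M;\Z)/\mathrm{Torsion}\bigr),\qquad \deg U=2 .
\]
The Koszul rule interchanges left and right modules over this algebra. We let it act on the right for $Y$ and on the left for $-Y$, which keeps signs out of the formulae. Floer gradings are relative.

\begin{The}\label{main1}
There is a finitely generated Seiberg-Witten-Floer complex $C_*(Y,\ft)$ whose homology $HF_*(Y,\ft)$ has the following properties.
\begin{enumerate}
\item It is a $\Z/d$-graded topological invariant of $(Y,\ft)$.
\item It is an $\bA(Y)$-module, in which $U$ has degree $-2$ and $H_1$ has degree $-1$.
\item The complex $C_{-*}(-Y,-\ft)$ is dual to $C_*(Y,\ft)$, and the resulting pairing on homology satisfies $\la a\cdot z,b\ra=\la a,z\cdot b\ra$ for $z\in\bA(Y)$.
\item Each subgroup $K\subset\ker n$ determines a $\Z$-graded $\bA(Y)$-module $HF_{*,[K]}(Y,\ft)$, which is a topological invariant and has a pairing as in 3. The group $H/K$ acts on it, and $[u]$ has degree $-n(u)$. There are $\bA(Y)$-linear maps $\pi:HF_{*,[K]}\to HF_*$, and $HF_{*,[K_1]}\to HF_{*,[K_2]}$ for $K_1\subset K_2$. For every $m\in\Z$,
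\[
HF_{m,[\ker n]}(Y,\ft)\cong HF_{m\bmod d}(Y,\ft).
\]
\end{enumerate}
\end{The}

Section 4 treats a closed connected oriented 4-manifold $X=X_+\cup_YX_-$, with $\partial X_+=Y=-\partial X_-$, and $\spinc$ structures $\fs_\pm$ on $X_\pm$ which restrict to $\ft$. Let $K_\pm\subset\ker n$ be the image of $H^1(X_\pm;\Z)$, and put $K=K_++K_-$. The $\spinc$ structures on $X$ which restrict to $\fs_\pm$ are the gluings $\fs_u=\fs_+\#_u\fs_-$, one for each $[u]\in H/K$. Give $X_\pm$ homology orientations (Subsection \ref{ss:or}) and give $X$ the induced one. Counting solutions on $X_\pm$ with cylindrical ends defines linear relative invariants
\[
SW_{X_\pm}(\fs_\pm,\cdot):\bA(X_\pm)\longrightarrow HF_{*,[K_\pm]}(\pm Y,\pm\ft).
\]
Let $\pi_\pm$ be the maps of Theorem \ref{main1} for $K_\pm\subset K$, and let $d_X(\fs)=\frac14(c_1(\fs)^2-2\chi(X)-3\sigma(X))$.

\begin{The}\label{main2}
Suppose $b^+(X)\ge1$. For homogeneous $z_\pm\in\bA(X_\pm)$ and $[u]\in H/K$,
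\begin{equation}\label{formula}
SW_X(\fs_u,z_+z_-)=\bigl\la [u]\,\pi_+SW_{X_+}(\fs_+,z_+),\ \pi_-SW_{X_-}(\fs_-,z_-)\bigr\ra .
\end{equation}
The two classes have complementary degrees exactly when $d_X(\fs_u)=\deg z_++\deg z_-$. If $\mathcal S$ is the set of those $\fs_u$ for which this holds, then
\begin{equation}\label{sum}
\sum_{\fs\in\mathcal S}SW_X(\fs,z_+z_-)=\bigl\la\pi SW_{X_+}(\fs_+,z_+),\ \pi SW_{X_-}(\fs_-,z_-)\bigr\ra .
\end{equation}
When $b^+(X)=1$, the chamber is that of the zero perturbation for metrics with a long neck along $Y$. It corresponds to orienting $H^{2,+}$, for these metrics, by a form $\varpi$ with $c_1(\fs_u)\cdot\varpi>0$.
\end{The}

These are Theorems 1.1 and 1.2 of \cite{CW}; the second extends a formula of Morgan, Szab\'o and Taubes \cite{MST}. Our class of auxiliary perturbations differs from that of \cite{CW}, and we use no result from that paper or from \cite{MW}. The closest complete treatment is that of Kronheimer and Mrowka \cite{KM}, which also covers the harder torsion case. Even in the non-torsion case it uses tame perturbations, exponential decay and the local structure of the broken strata. Lipyanskiy \cite{Li} avoids gluing in a different way, by replacing the complex of critical points with infinite-dimensional cycles.

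The ingredients have precedents. Perturbing by 2-forms goes back to Fr\o yshov \cite{Fr1}, and the use of the maximum principle to \cite{KM1}. Working with bounded functions is standard in proofs of the shadowing lemma \cite{Pa}. The rotation \eqref{rot} is the excision device of \cite[\S7.1]{DK}, and is close to the gluing and anti-gluing of \cite{HWZ}. Our orientations follow \cite{FH,BR,KM}. The contribution here is the way these are combined.

\section{Seiberg-Witten monopoles on 3-manifolds: review}

We use the conventions of \cite[\S4]{KM}. Fix a metric $g$ on $Y$ and a $\spinc$ connection $B_0$. A configuration is a pair $\gamma=(B,\psi)$ of a connection $B=B_0+b$ and a spinor. It is irreducible if $\psi\not\equiv0$. The group $\cG=\mathrm{Map}(Y,U(1))$ has $\pi_0\cG=H$ and acts by $u\gamma=(B-u^{-1}du,u\psi)$. The infinitesimal action is $G_\gamma f=(-df,f\psi)$. Given an imaginary 1-form $\mu$, the Chern-Simons-Dirac functional is
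\[
\cL(\gamma)=-\tfrac18\int_Y(B^t-B_0^t)\wedge(F_{B^t}+F_{B_0^t})+\tfrac12\la\dirac_B\psi,\psi\ra_{L^2}+\la b,*d\mu\ra_{L^2},
\]
where $B^t$ is the connection on the determinant line. Write $\cL_0$ when $\mu=0$. With $\rho$ denoting Clifford multiplication and $\sigma(\psi)=\rho^{-1}(\psi\psi^*)_0$,
\begin{equation}\label{grad}
\nabla\cL=\bigl(\tfrac12{*F_{B^t}}+\sigma(\psi)+*d\mu,\ \dirac_B\psi\bigr),\qquad \cL(u\gamma)=\cL(\gamma)+2\pi^2n(u).
\end{equation}
The critical points are called \emph{monopoles}. They are irreducible because $c_1(\ft)$ is not torsion. A monopole $x$ is non-degenerate if the self-adjoint elliptic operator
\[
\ell_x=\begin{pmatrix}\mathrm{Hess}_x\cL&G_x\\ G_x^*&0\end{pmatrix}
\]
is invertible.

We take for granted elliptic $L^p$ theory, the Sard-Smale theorem, determinant lines, the index theorem and the invariants of closed 4-manifolds. We quote two further facts.

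The first is the integrated Weitzenb\"ock formula \cite[Proposition 4.5.2]{KM}. On a 4-manifold put $\fF(A,\Psi)=(\frac12\rho(F^+_{A^t})-(\Psi\Psi^*)_0,\Dirac_A\Psi)$. Let $V$ be compact, with scalar curvature $s$ and a product metric near its incoming and outgoing boundaries. Then
\begin{equation}\label{energy}
\tfrac14\|F_{A^t}\|^2+\|\nabla_A\Psi\|^2+\tfrac14\bigl\||\Psi|^2+\tfrac s2\bigr\|^2
=\|\fF(A,\Psi)\|^2+2\bigl(\cL_0(\mathrm{in})-\cL_0(\mathrm{out})\bigr)+c_V ,
\end{equation}
with $L^2$ norms and a constant $c_V$ that does not depend on $(A,\Psi)$.

The second is Aronszajn's theorem \cite{Ar}: on a connected manifold, a solution of a Dirac equation that vanishes on a non-empty open set vanishes identically. We also need its well-known analogue for evolution equations (compare \cite{AN}).

\begin{Lem}\label{ucp}
Let $\ell$ be a symmetric first-order operator on $Y$. Let $\xi$ be locally $L^2_1$ on $I\times Y$, and suppose that $\|\dot\xi+\ell\xi\|_{L^2(Y)}\le C\|\xi\|_{L^2(Y)}$ with $C$ locally bounded in $t$. If $\xi(t_0)=0$ for some $t_0$, then $\xi=0$.
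\end{Lem}
\begin{proof}
Replace $\xi$ by zero for $t<t_0$, take $t_0<t_1<t_2$, and put $\varphi=\lambda(t-t_2)^2/2$. For compactly supported $v$, integration by parts gives
\[
\|e^\varphi(\partial_t+\ell)e^{-\varphi}v\|^2=\|\dot v\|^2+\|(\ell-\dot\varphi)v\|^2+\lambda\|v\|^2 .
\]
Take $v=e^\varphi\zeta\xi$, where $\zeta=1$ for $t\le t_1$ and $\zeta=0$ for $t\ge t_2$. This yields $\int_{t\le t_1}|\xi|^2=O(1/\lambda)$ as $\lambda\to\infty$. For $t<t_0$, reverse time.
\end{proof}

Let $\Pi\gamma=e^{\Delta^{-1}d^*b}\gamma$ be the Coulomb representative of $\gamma$. The harmonic maps $Y\to U(1)$ act properly and isometrically on the Coulomb slice with its $L^2$ metric. Let $\cB$ be the quotient metric space, and $\widetilde\cB\to\cB$ the $H$-cover obtained by dividing by the constants only.

\begin{Pro}\label{crit}
(a) If $\|\nabla\cL(\gamma_i)\|_{L^2}\to0$, then a subsequence converges in $\cB$ to a monopole.

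(b) For generic $\mu$ the monopoles are non-degenerate, and finite in number in $\cB$.
\end{Pro}
\begin{proof}
(a) Apply \eqref{energy} to the constant path $\gamma_i$ on $[0,1]\times Y$. This bounds $F_{B_i^t}$ and $\nabla_{B_i}\psi_i$ in $L^2$, and $\psi_i$ in $L^4$. So $\gamma_i$ is bounded in $L^2_1$, in a Coulomb gauge with bounded harmonic part. A subsequence converges weakly in $L^2_1$ and strongly in $L^4$, and the limit is a monopole.

(b) Let $\mu$ range over a dense Banach space of smooth forms, and let $x=(B,\psi)$ be a monopole. By Sard-Smale it suffices to show that $(b,\phi)\in\ker\mathrm{Hess}_x\cL\cap\ker G_x^*$ vanishes if $b$ is orthogonal to all $*d\mu'$, that is, if $db=0$. In that case $\phi$ is killed pointwise by the derivative of $\sigma$ at $\psi$. So $\phi$ is an imaginary multiple of $\psi$ wherever $\psi\ne0$.

On the universal cover write $b=-df$. The spinor equation says that $\phi-f\psi$ is harmonic. Where $\psi\neq0$ it equals $h\psi$ with $h$ imaginary, and then $\rho(dh)\psi=0$, so $h$ is locally constant. By Aronszajn's theorem $\phi=(f+h_0)\psi$ everywhere, for a constant $h_0$. Thus $f$ descends to $Y$, and $(b,\phi)=G_x(f+h_0)$. As this lies in $\ker G_x^*$, it is zero.

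Finiteness follows because non-degenerate monopoles are isolated, while (a) and elliptic regularity make the set of monopoles compact.
\end{proof}

Fix such a $\mu$. Choose $\epsilon_0$ so small that the closed $\epsilon_0$-balls about the monopoles in $\cB$ are disjoint, contain no reducibles, and lift to disjoint balls in $\widetilde\cB$. By (a), $\|\nabla\cL\|_{L^2}\ge\delta_0>0$ outside the open balls. By \eqref{grad}, distinct critical values of $\cL$ differ by at least some $e>0$.

\section{Seiberg-Witten-Floer homology}

\subsection{The perturbed equations}

Near an irreducible point $(b_0,\psi_0)$, the squared distance in $\cB$ is the smooth function
\[
\|b-b_0\|^2+\|\psi\|^2+\|\psi_0\|^2-2|\la\psi,\psi_0\ra| .
\]
Use it to make countably many bump functions $f\ge0$ which vanish on the reducibles and on the $\epsilon_0$-balls. We require that every other point has bumps of arbitrarily small support which are positive at it. Take also a countable dense set of smooth imaginary 1-forms $\eta$. Enumerate all the pairs $(f_j,\eta_j)$, and put
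\[
q(\gamma)=\sum_ja_j\epsilon_jf_j(\gamma)\,\eta_j,\qquad \sum_j|a_j|<1 .
\]
As in \cite{Fl}, choose $\epsilon_j>0$ so small that the series and all its derivatives, as functions of $\Pi\gamma\in L^2$, converge uniformly in every $C^k(Y)$. Require also $\|q\|_{L^2}\le\delta_0/2$. Then $q$ is gauge invariant and $\|q\|_{L^2}\le\frac12\|\nabla\cL\|_{L^2}$ everywhere.

The formula for $\Pi$ gives three more properties. The map $q$ is smooth on continuous configurations, with derivatives bounded on bounded sets. Its differential at such a configuration is bounded on $L^2$. If $\gamma$ is of class $L^6_k$ on $I\times Y$ with $k\ge1$, then so is $t\mapsto q(\gamma(t))$.

We call $(g,\mu,q)$ a \emph{datum}. Its \emph{flow equation}, for a connection $B(t)+c(t)dt$ and a spinor on $I\times Y$, is
\begin{equation}\label{flow}
\dot\gamma+G_\gamma c=-\nabla\cL(\gamma)+q(\gamma).
\end{equation}
Along a solution,
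\begin{equation}\label{mono}
\tfrac{d}{dt}\cL(\gamma)\le-\tfrac12\|\nabla\cL(\gamma)\|^2_{L^2}.
\end{equation}

All our counting problems have the following form. Let $W$ be $\R\times Y$, or $X_\pm$ with a cylindrical end attached, or $X$. It has at most one incoming end $(-\infty,0]\times Y$ and at most one outgoing end $[0,\infty)\times Y$.

\begin{Def}\label{system}
A \emph{system} $\bW$ on $W$ consists of the following.
\begin{enumerate}
\item A metric, and equations $\fF(\gamma)=(\rho(\omega^+)+\chi q(\gamma(t)),0)$ for $\gamma=(A,\Psi)$. Here $\omega$ is an imaginary 2-form. The cut-off function $\chi(t)$ is supported in finitely many product regions, each carrying a datum, on which 1-forms on $Y$ are identified with self-dual forms. Outside a compact \emph{core} with product collars, $W$ consists of ends and necks. There $\chi=1$ and $\omega=-d\mu$, so the equations are \eqref{flow}.
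\item Constraints of total real codimension $m=2k+l$, representing $U^k\alpha_1\cdots\alpha_l\in\bA(W)$:
\[
\la\Psi(w_i),e_i\ra=0\quad(i\le k),\qquad h_{\nu_j}(A):=\exp\int_W(A-A_0)\wedge\nu_j=\theta_j\quad(j\le l).
\]
The $w_i$ are distinct interior points of the core, the $e_i$ are non-zero spinors at them, $A_0$ is a base connection, and $\theta_j\in U(1)$. The closed 3-form $\nu_j$ is supported in the core and Poincar\'e dual to $\alpha_j$.
\item A compact oriented parameter manifold $P$, usually a point, on which the data in the core depend smoothly. The points $w_i$, and the metric where $\chi\neq0$, do not vary. The restriction to $\partial P$ is written $\partial\bW$.
\end{enumerate}
We also allow the \emph{level system} $\bL_a$, where $a$ is not a critical value. It is \eqref{flow} on $\R\times Y$ with the one constraint $a-\cL(\gamma(0))=0$.
\end{Def}

Gauge equivalence always refers to transformations that preserve the system. For closed $W$ we assume that the equations have no reducible solutions; Section 4 verifies this.

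Suppose that the outgoing end of $\bW'$ and the incoming end of $\bW''$ carry the same datum. Identifying $[0,2T]\times Y$ with $[-2T,0]\times Y$ gives a system $\bW'\#_T\bW''$, in which the constraints of $\bW'$ are listed first. We use the coordinate $s\in[-T,T]$ on its neck.

\subsection{Estimates on solutions}

Solutions are assumed locally $L^6_1$. By bootstrapping they are smooth in a local Coulomb gauge. The \emph{energy} of a solution is the limit of $\cL$ on the incoming end minus its limit on the outgoing end, with absent terms omitted. We consider only solutions of finite energy. Those of \eqref{flow} on $\R\times Y$ are \emph{flowlines}.

Cover $W$ by a chain of compact \emph{windows}, of which only consecutive ones overlap: a neighbourhood of each component of the core, and translates of a fixed cylinder. Constants in this subsection do not depend on the lengths of necks, and are uniform when the data on the core converge smoothly.

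\begin{Lem}\label{local}
For solutions of bounded energy, the variation of $\cL$ along each end and neck is bounded. On any compact region of fixed size, a sequence of such solutions has a subsequence which converges smoothly after gauge transformations.
\end{Lem}
\begin{proof}
The perturbation is bounded and the Dirac equation is unperturbed. So the Weitzenb\"ock formula gives $\Delta|\Psi|^2\le C|\Psi|^2-|\Psi|^4$. Evaluating this at a maximum of $\zeta^2|\Psi|^2$, for a cut-off function $\zeta$, gives $|\Psi|\le C$. Hence $F_{A^t}^+$ is bounded pointwise.

Let $V$ be a compact region bounded by slices. By Stokes' theorem, replacing $\cL_0$ by $\cL$ in \eqref{energy} costs at most $C_V(1+\|F_{A^t}\|_{L^2(V)})$. Therefore
\[
\|F_{A^t}\|^2_{L^2(V)}\le C_V+16\bigl(\cL(\mathrm{in})-\cL(\mathrm{out})\bigr).
\]
In particular the drop of $\cL$ across each component of the core is bounded below. Along ends and necks it is non-negative by \eqref{mono}. These drops add up to the energy, so each is bounded, and $F_{A^t}$ is bounded in $L^2(V)$.

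In a Coulomb gauge on $V$ with bounded harmonic part, $A$ is therefore bounded in $L^2_1$. The pointwise bounds give interior $L^6_1$ bounds on $A$ and then on $\Psi$. Now bootstrap.
\end{proof}

Let $E_k$ be the space of sections whose $L^6_k$ norms on the windows tend to zero along the ends, normed by the supremum of these norms. It is a separable Banach space. Both $E_1\subset C^0$ and the multiplication $E_1\times E_1\to E_1$ are bounded.

\begin{Lem}\label{linear}
(a) Let $Q$ be an elliptic operator of order $r\le2$, with coefficients and local elliptic estimates uniform over the windows. If $Q:L^2_r\to L^2$ is invertible, then so is $Q:E_r\to E_0$. The new inverse is bounded in terms of the old one and the local constants.

(b) Let $D$ be a first-order elliptic operator. Suppose that on each end it equals $\partial_t+\ell$ plus a zeroth-order term tending to zero, with $\ell$ self-adjoint and invertible. Then $D:E_1\to E_0$ is Fredholm.
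\end{Lem}
\begin{proof}
(a) Fix a window $V$. Let $w$ be a smoothing of $\exp(-\epsilon\operatorname{dist}(\cdot,V))$. The operator $wQw^{-1}$ is within $O(\epsilon)$ of $Q$, so it is invertible for a small fixed $\epsilon$. For compactly supported $f$ it follows that
\[
\|wQ^{-1}f\|_{L^2}\le C\|wf\|_{L^2}\le C'\|f\|_{E_0},
\]
and the middle term tends to zero as $V$ goes to infinity. Interior estimates give $\|Q^{-1}f\|_{E_r}\le C''\|f\|_{E_0}$, and compactly supported $f$ are dense. If $\xi\in E_r$ and $Q\xi=0$, then $w\xi\in L^2_r$ is in the kernel of $wQw^{-1}$, so $\xi=0$.

(b) By the spectral theorem, (a) applies to $\partial_t+\ell$ on $\R\times Y$. Patch these inverses to a parametrix on the core. All error terms are compact.
\end{proof}

\begin{Lem}\label{gauge}
Let $\gamma$ be a configuration with uniformly bounded $L^6_1$ norms on the windows. Suppose that the $L^2$ norm of its spinor is bounded below on all windows and overlaps.

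(a) Suppose that on each window $V$ some gauge transformation takes $\gamma'$ to within a small distance $\epsilon_V$ of $\gamma$. Then one global gauge transformation does so, with $\epsilon_V$ replaced by a constant times its maximum over $V$ and the adjacent windows.

(b) If $\|\gamma'-\gamma\|_{E_1}=\epsilon$ is small, then exactly one small configuration in the slice $\gamma+\ker G_\gamma^*$ is gauge equivalent to $\gamma'$. Here small means within a fixed distance of $\gamma$; in fact the distance is $O(\epsilon)$.
\end{Lem}
\begin{proof}
(a) Suppose $\|u\gamma-\gamma\|_{L^6_1}\le\epsilon$ on a window or an overlap. The connection part shows that $u$ is within $O(\epsilon)$ of a constant in $L^6_2$. The spinor part shows that this constant is within $O(\epsilon)$ of $1$. Apply this to the ratio of the two given transformations on each overlap, and cut off its logarithm.

(b) The Poincar\'e inequality on windows bounds $G_\gamma^*G_\gamma=\Delta+|\Psi|^2$ below on $L^2$. By Lemma \ref{linear} it has a uniformly bounded inverse $E_0\to E_2$. So the implicit function theorem solves $G_\gamma^*(e^f\gamma'-\gamma)=0$ uniquely for small $f$. By the estimate in (a), only small $f$ need be considered.
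\end{proof}

\begin{Cor}\label{limits}
In a suitable gauge, a solution differs on each end from a constant monopole, its \emph{limit}, by an element of $E_1$. Lemma \ref{gauge} applies to it. A non-constant flowline has energy at least $e$.
\end{Cor}
\begin{proof}
By Lemma \ref{local} and \eqref{mono}, translates along an end subconverge to constant solutions. As the monopoles are finite in number, only one point of $\cB$ occurs. Now apply Lemma \ref{gauge}(a) on the end, choosing the representative monopole so that the gauge transformation is null-homotopic and extends over $W$. The spinor is not identically zero, so by Aronszajn's theorem it vanishes on no open set. Together with the limits, this gives the required lower bound. A flowline of energy less than $e$ has energy zero, and so is constant by \eqref{mono}.
\end{proof}

\subsection{Moduli spaces: orientations, transversality and convergence}\label{ss:or}

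For monopoles $x$ and $y$, let $M(x,y)$ be the set of gauge classes of solutions having a representative with incoming limit $x$ and outgoing limit $y$. It depends only on the classes of $x$ and $y$ in $\widetilde\cB$. Here and below, the symbols for an absent end are omitted.

Let $D_\gamma:E_1\to E_0$ be $G_\gamma^*$ together with the linearised equations. Its limit operators are $\ell_x$ and $\ell_y$. The contribution of $q$ is compact and supported in a compact set, so $D_\gamma$ is Fredholm. Including the parameters and constraints gives
\[
\cD_\gamma:T_pP\oplus E_1\longrightarrow E_0\oplus\R^m .
\]
The \emph{index} of $\gamma$ is $\ind\cD_\gamma$, and $\gamma$ is \emph{regular} if $\cD_\gamma$ is onto. A system is regular if all solutions of $\bW$ and of $\partial\bW$ are regular. By Lemma \ref{gauge}(b), $M(x,y)$ is then a manifold whose dimension is the index, and its boundary lies over $\partial P$.

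\paragraph{Splicing and excision.}
Consider two ends which are to be joined, and extend the neck coordinate $s$ over both. Let $\vartheta(s)$ increase from $0$ at $s=-T/2$ to $\pi/2$ at $s=T/2$, with derivatives $O(1/T)$. Put
\begin{equation}\label{rot}
R_T(\xi',\xi'')=(\xi'\cos\vartheta+\xi''\sin\vartheta,\ -\xi'\sin\vartheta+\xi''\cos\vartheta).
\end{equation}
The first component is a section on $W'\#_TW''$, equal to $\xi'$ on the left and $\xi''$ on the right. The second is a section on an auxiliary $\R\times Y$. Thus
\[
R_T:E_k(W')\oplus E_k(W'')\longrightarrow E_k(W'\#_TW'')\oplus E_k(\R\times Y)
\]
is an isomorphism, and it and its inverse are bounded independently of $T$. If $\gamma'$ and $\gamma''$ have a common limit $x$ on these ends, their \emph{splice} $\gamma_T$ is $x+(\gamma'-x)\cos\vartheta+(\gamma''-x)\sin\vartheta$ on the neck, and agrees with them elsewhere.

Let $D'$ and $D''$ be as in Lemma \ref{linear}(b), with a common limit operator $\ell$. Let $D_T$ equal $D'$ for $s\le-T/2$, equal $D''$ for $s\ge T/2$, and equal $\partial_s+\ell+o(1)$ in between. Since $\dot\vartheta=O(1/T)$,
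\begin{equation}\label{exc}
R_T^{-1}\bigl(D_T\oplus(\partial_s+\ell)\bigr)R_T=(D'\oplus D'')+(\text{a compact operator of norm }o(1)).
\end{equation}
This applies in particular to $D_{\gamma'}$, $D_{\gamma''}$ and $D_{\gamma_T}$.

\paragraph{Orientations.}
Operators as in Lemma \ref{linear}(b), with a given symbol and given limits $\ell,\ell'$, differ by compact operators. So they and their compact perturbations share a pair of orientations of the determinant line. Let $\fo(W;\ell,\ell')$ be the infinite cyclic group with these two generators, graded by the index. As $\partial_s+\ell$ is invertible, \eqref{exc} gives graded isomorphisms
\[
\fo(W';\ell',\ell)\otimes\fo(W'';\ell,\ell'')\cong\fo(W'\#W'';\ell',\ell'').
\]
They are associative, because rotations on different necks commute. They respect complex orientations, because $R_T$ is complex linear.

Let $\Lambda$ be the direct sum of $\left(\begin{smallmatrix}*d&-d\\-d^*&0\end{smallmatrix}\right)+\epsilon$, for a small $\epsilon>0$, and an invertible operator $\dirac_B+\lambda$. Then $\fo(W;\Lambda,\Lambda)$ is represented by the sum of a complex linear operator and an operator with the symbol of $d^*\oplus d^+$. A \emph{homology orientation} of $W$ is an orientation of the latter. This notion is independent of the metric and the $\spinc$ structure, and is the usual one for closed $W$. Excision multiplies homology orientations. On $\R\times Y$ there is a canonical one, obtained by deforming to a product, where the operator is invertible.

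For a monopole $x$ put $\fo(x)=\fo(\R\times Y;\Lambda,\ell_x)$, and let $\gr(x)$ be minus its degree. For an absent end use $\Z$ in place of $\fo(x)$. Given a homology orientation, the isomorphisms
\[
\fo(x)\otimes\fo(W;\ell_x,\ell_y)\cong\fo(W;\Lambda,\ell_y)\cong\fo(W;\Lambda,\Lambda)\otimes\fo(y)
\]
turn an orientation of $D_\gamma$ into an isomorphism $\fo(x)\to\fo(y)$. By associativity, \emph{the product of two orientations gives the composite isomorphism}.

Complex orientations identify the groups $\fo(x)$ for different choices of $\dirac_B+\lambda$. Hence conjugation by $u\in\cG$ defines an action $\fo(x)\to\fo(ux)$, and the construction is equivariant under the gauge group of $W$. On a product cylinder $\ind D_\gamma=\gr(x)-\gr(y)$; on any $W$ this holds up to a constant. Excising the two ends of one cylinder and applying the index theorem on $S^1\times Y$ gives
\begin{equation}\label{gr}
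\gr(ux)=\gr(x)-n(u).
\end{equation}
By \eqref{grad}, $\cL+2\pi^2\gr$ takes only finitely many values on monopoles. Hence \emph{the solutions of a given index have bounded energy}.

\begin{Pro}\label{trans}
(a) For generic $q$, all flowlines are regular. For such $q$, non-constant flowlines have index at least $1$, and the level systems are regular.

(b) A system as in items 1--3 of Definition \ref{system} can be made regular by an arbitrarily small change of $\omega$ on the core and of the $\theta_j$. If $\partial\bW$ is regular, it can be left unchanged.
\end{Pro}
\begin{proof}
There are countably many pairs of limits in $\widetilde\cB$. By Sard-Smale it suffices to show that a functional $\zeta$ vanishes if it annihilates both the image of $\cD_\gamma$ and the permitted variations of the data. Testing against $G_\gamma f$ shows that the gauge-fixing component of $\zeta$ is zero, since $G_\gamma^*G_\gamma$ is invertible. Let $\beta$ and $\phi$ be its self-dual and spinor components. They solve the adjoint equation, so they are locally $L^2_1$ away from the points $w_i$. On ends and necks they satisfy the hypothesis of Lemma \ref{ucp}, with time reversed.

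We use the following remark. Suppose that $\beta=0$ on an open union of whole slices, or on the core, and that the components of $\zeta$ dual to the $h_{\nu_j}$ vanish. Then the terms involving $q$ drop out there, and varying $A$ gives $\mathrm{Re}\la\rho(a)\Psi,\phi\ra=0$ for all imaginary 1-forms $a$. So $\phi=0$ wherever $\Psi\neq0$. That set is dense, so $\phi=0$ on the whole region.

(b) Let $\omega$ vary in a Banach space of smooth forms supported in the core and dense in $L^6$ there. Varying $\omega$ and $\theta_j$ gives the hypotheses of the remark on the core. Lemma \ref{ucp} then gives $\beta=\phi=0$ everywhere. The remaining components vanish because evaluation at the distinct points $w_i$ is onto. For the last statement, multiply the variations by a function on $P$ which vanishes exactly on $\partial P$.

(a) Constant flowlines are regular by non-degeneracy, so let $\gamma$ be non-constant. We claim that $t\mapsto[\gamma(t)]\in\cB$ is injective. Put every slice in Coulomb gauge, with $c(t)$ of mean zero. Applying $d^*$ to \eqref{flow} expresses $c$ through $\Delta^{-1}d^*(\sigma(\psi)-q)$. The equation becomes
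\[
\dot\gamma+(*d\oplus\dirac_{B_0})\gamma=N(\gamma),
\]
where $N$ is Lipschitz for the $L^2$ norm on $C^0$-bounded sets. If $\gamma(t_1)=u\gamma(t_2)$ with $u$ harmonic and $t_1\ne t_2$, then Lemma \ref{ucp} applies to $\gamma(t_1+\cdot)-u\gamma(t_2+\cdot)$. It makes $[\gamma]$ periodic, which is impossible for a non-constant path with limits. This proves the claim. The same lemma, applied to $\psi$, shows that every $\gamma(t)$ is irreducible.

The flowline leaves the closed $\epsilon_0$-balls, since otherwise its limits would agree in $\widetilde\cB$ and its energy would be zero. Let $J$ be an open interval spent outside them, and let $t_0\in J$. Varying $q$ gives
\[
\int f_j(\gamma(t))\,\la\beta(t),\eta_j\ra\,dt=0\quad\text{for all }j.
\]
By injectivity, a small bump about $[\gamma(t_0)]$ meets the flowline only at times near $t_0$. Hence $\beta(t_0)=0$. The remark on $J\times Y$ and Lemma \ref{ucp} now give $\zeta=0$.

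Finally, $v=-\nabla\cL(\gamma)+q(\gamma)\in E_1$ is the infinitesimal translation of $\gamma$, up to gauge. Adding a term $G_\gamma f$ puts it in $\ker D_\gamma$. We have $d\cL(v)<0$ at every time when $\nabla\cL\ne0$. So this kernel is non-zero, and the level constraints are transverse.
\end{proof}

From now on every datum has $q$ generic in this sense.

\begin{Pro}\label{conv}
Let $\gamma_i$ be solutions of bounded energy of $\bW$, or of $\bW'\#_{T_i}\bW''$ with $T_i\to\infty$. The data on the cores may depend on $i$, provided that they converge smoothly. After passing to a subsequence, there are
\begin{itemize}
\item a solution of $\bW$, or a solution of each of $\bW'$ and $\bW''$, and
\item a finite, possibly empty, chain of non-constant flowlines for each end and for the neck,
\end{itemize}
such that consecutive pieces have a common limit and the following holds. After gauge transformations, $\gamma_i$ differs by $o(1)$ in $E_1$ from a splice of the pieces, with neck lengths tending to infinity. The index of $\gamma_i$ is eventually the sum of the indices of the pieces.
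\end{Pro}
\begin{proof}
Lemma \ref{local} gives the limits centred at the cores. Choose a maximal family of sequences of times, diverging from the cores and from each other, at which the translates of $\gamma_i$ converge to non-constant flowlines. Each such flowline has energy at least $e$, so the family is finite. Call these times and the cores the \emph{centres}.

By maximality, along any sequence of windows that diverges from all centres, $\gamma_i$ subconverges to a constant solution. So on a stretch between two centres, or beyond the last one, and far enough from them, $\gamma_i$ stays in one $\epsilon_0$-ball. The monopole at the centre of this ball is the limit in $\cB$ of the adjacent pieces.

Fix one large $i$, and regauge each piece so that it is close to this $\gamma_i$ near its centre. Consecutive limits then agree in $\widetilde\cB$, and null-homotopic gauge transformations make them equal. So the pieces can be spliced, at the distances given by the centres.

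On any sequence of windows, the distance modulo gauge from $\gamma_i$ to this splice tends to zero. Near a centre this is local convergence. Far from all centres, both converge to the same constant solution. Lemma \ref{gauge}(a) now gives convergence in $E_1$, and \eqref{exc} gives the index.
\end{proof}

\subsection{Gluing isolated solutions}

Let $\bW$ be regular. Its solutions of index zero have bounded energy. A sequence of them cannot break, because a flowline has index at least $1$ and the remaining piece has index at least $0$. So they are finite in number up to gauge.

For such a solution $\cD_\gamma$ is invertible. With the orientations of $P$ and $\R^m$, this orients $D_\gamma$. (When $P$ is a point, $D_\gamma$ is onto and the constraints identify its kernel with $\R^m$.) We obtain an isomorphism $[\gamma]:\fo(x)\to\fo(y)$. Put
\[
\Phi_\bW(x,y)=\sum_{\gamma\in M(x,y)}[\gamma]
\]
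if $M(x,y)$ has index zero, and $\Phi_\bW(x,y)=0$ otherwise. We regard $\Phi_\bW$ as a matrix indexed by the monopoles in $\widetilde\cB$.

\begin{Pro}\label{glue}
Let $\bW'$ and $\bW''$ be regular systems with matching ends, at most one of which has parameters. For all large $T$, the index-zero solutions of $\bW'\#_T\bW''$ are regular. Up to gauge, they correspond bijectively to those pairs of gauge classes of index-zero solutions which have representatives $\gamma',\gamma''$ with a common limit on the joined ends. The solution $\gamma$ corresponding to a pair is within $o(1)$ of their splice, and
\[
[\gamma]=[\gamma'']\circ[\gamma'] .
\]
If there are parameters, this holds up to a sign that depends only on $\dim P$ and the codimensions of the constraints. All this persists under small changes of $\omega$ and $\theta_j$ on the cores.
\end{Pro}
\begin{proof}
There are finitely many pairs. Fix one, with common limit $x$ and splice $\gamma_T$. Its parameter is an interior point of $P$, by regularity over $\partial P$; take it as the origin of a chart. Define $F_T(p,\xi)\in E_0\oplus\R^m$ by listing $G^*_{\gamma_T}\xi$ and the values of the equations and constraints at $(p,\gamma_T+\xi)$. Three facts hold.
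\begin{enumerate}
\item $F_T(0)\to0$, because $\gamma'-x$ and $\gamma''-x$ are $o(1)$ on every window in $|s|\le T/2$.
\item $dF_T(0)$ has an inverse bounded independently of $T$. Indeed, by \eqref{exc}, $R_T$ conjugates $dF_T(0)\oplus(\partial_s+\ell_x)$ to $(\cD_{\gamma'}\oplus\cD_{\gamma''})+o(1)$.
\item The second derivative of $F_T$ is bounded near $0$, independently of $T$.
\end{enumerate}
By the contraction mapping theorem there is $r>0$ such that, for large $T$, $F_T$ has exactly one zero of norm less than $r$. This zero is regular and has norm $o(1)$.

The linear homotopies from $\cD_\gamma$ to $dF_T(0)$, and across \eqref{exc}, consist of invertible operators. So the orientation of $D_\gamma$ is the product of those of $D_{\gamma'}$ and $D_{\gamma''}$, apart from moving $T_pP$ past the other factors. This gives the formula for $[\gamma]$. Different pairs give inequivalent solutions for large $T$, since these converge to different limits on compact sets.

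Conversely, take index-zero solutions with $T\to\infty$, and apply Proposition \ref{conv}. Both main pieces have index at least $0$, and each flowline has index at least $1$. So there are no flowlines, and the main pieces form one of our pairs. By Lemma \ref{gauge}, the solutions are eventually gauge equivalent to zeros of $F_T$ of norm less than $r$.

The argument is unaffected if the data on the cores change by $o(1)$, which proves the last statement.
\end{proof}

Define $\partial(x,y)$ to be the sum of the isomorphisms $\fo(x)\to\fo(y)$ over the index-one flowlines from $x$ to $y$ modulo translation, with $D_\gamma$ oriented by translation. Such a flowline crosses each non-critical level between $\cL(x)$ and $\cL(y)$ exactly once. Hence
\begin{equation}\label{level}
\Phi_{\bL_a}(x,y)=\begin{cases}\partial(x,y)&\text{if }\cL(x)>a>\cL(y),\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular each row and column of $\partial$ has finitely many non-zero entries.

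\begin{Pro}\label{stokes}
For a regular system $\bW$,
\[
\partial\circ\Phi_\bW\pm\Phi_\bW\circ\partial=\pm\Phi_{\partial\bW},
\]
where the signs depend only on $m$ and $\dim P$, and the term for an absent end is omitted.
\end{Pro}
\begin{proof}
Let $M(x,y)$ have index one, and orient it by choosing an isomorphism $\fo(x)\to\fo(y)$. Put $a=\cL(x)-e/2$ and $a'=\cL(y)+e/2$, with $e$ small enough for both ends. Write $\gamma(-T)$ and $\gamma(T)$ for the restrictions to slices in the incoming and outgoing ends, and set
\[
M_T=\{\gamma\in M(x,y):\ \cL(\gamma(-T))\ge a,\ \ \cL(\gamma(T))\le a'\}.
\]
This set is compact by Proposition \ref{conv}. Indeed, if a flowline broke off on the outgoing end, then $\cL(\gamma_i(t_i))>a'$ for some $t_i\to\infty$, contrary to \eqref{mono}. The incoming end is similar.

The solutions with $\cL(\gamma(T))=a'$ are exactly the index-zero solutions of $\bW\#\bL_{a'}$ with limits $x,y$, for a neck length that grows with $T$. Apply Proposition \ref{glue} and \eqref{level}. For large $T$ these solutions are cut out transversely, and their count is $\pm(\partial\circ\Phi_\bW)(x,y)$. Being close to splices, they lie over the interior of $P$ and satisfy the other inequality strictly. In the same way the solutions with $\cL(\gamma(-T))=a$ count $\pm(\Phi_\bW\circ\partial)(x,y)$. The finitely many solutions over $\partial P$ satisfy both inequalities strictly for large $T$.

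So $M_T$ is a compact oriented 1-manifold whose boundary has these three parts. On each part, the boundary orientation differs from $[\gamma]$ by a sign that depends only on $m$ and $\dim P$. The signed count of the boundary is zero.
\end{proof}

\subsection{Seiberg-Witten-Floer homology: definition and properties}

\begin{Lem}
$\partial\circ\partial=0$.
\end{Lem}
\begin{proof}
Fix $x$, and apply Proposition \ref{stokes} to $\bL_a$ with $a=\cL(x)-e/2$. By \eqref{level}, $\Phi_{\bL_a}$ equals $\partial$ on $\fo(x)$ and vanishes on $\partial\fo(x)$.
\end{proof}

\begin{Def}
Let $\widetilde C=\bigoplus_x\fo(x)$, summed over the monopoles in $\widetilde\cB$, with grading $\gr$ and differential $\partial$. It is a complex of finitely generated free $\Z[H]$-modules. For a subgroup $K\subset H$ put $C_{[K]}=\widetilde C\otimes_{\Z[K]}\Z$, with homology $HF_{*,[K]}(Y,\ft)$. Put $C_*(Y,\ft)=C_{[H]}$ and $HF_*(Y,\ft)=HF_{*,[H]}(Y,\ft)$.
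\end{Def}

Call two counts \emph{homotopic} if they differ by a sum of terms $\pm\partial\circ\Phi_{\bW}$ and $\pm\Phi_{\bW}\circ\partial$, for regular systems $\bW$ with parameters.

\begin{Pro}\label{homotopy}
Let $\bW$ be a regular system without parameters, on a manifold with at least one end, whose constraints represent $z=U^k\alpha_1\cdots\alpha_l$. Then $\Phi_\bW$ commutes with $\partial$ up to sign. Up to homotopy, it depends only on $z$, the $\spinc$ structure, the homology orientation and the data on the ends. It is additive and alternating in the $\alpha_j$, so the construction extends linearly to $\bA(W)$.
\end{Pro}
\begin{proof}
The first statement is Proposition \ref{stokes}. Two systems with the same points $w_i$ are joined by a path. First make $\chi$ vanish on a large compact set, and then move the metric, $\omega$, $e_i$, $\nu_j$ and $\theta_j$, each of which lies in a connected space. Make the path regular by Proposition \ref{trans}, and apply Proposition \ref{stokes}. To move the points $w_i$, pull the whole system back by an isotopy with compact support in the region where $\chi=0$. This does not change its count.

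Interchanging two constraints $h_\nu=\theta$ reverses the orientation of $\R^m$. If $\alpha_1=\alpha_2$, we can take $\nu_1=\nu_2$ and $\theta_1\ne\theta_2$, and then there are no solutions.

For additivity, note that $h_{\nu+\nu'}=h_\nu h_{\nu'}$. In the torus with coordinates $(h,h')$, consider the co-oriented circles on which $h$, $h'$ and $hh'$ take generic constant values. The third is homologous to the sum of the first two. So they bound a map $\theta:P\to U(1)^2$ from a pair of pants. Apply Proposition \ref{stokes} to the system with the constraint $(h_\nu,h_{\nu'})=\theta(p)$ in the slot concerned. Its three boundary terms are the counts for $\nu$, $\nu'$ and $\nu+\nu'$, the last with the opposite sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}, parts 1--3]
The complex $C_*(Y,\ft)$ has one generator for each monopole in $\cB$. It is $\Z/d$-graded by \eqref{gr}.

Given two data and $z\in\bA(Y)$, systems on $\R\times Y$ with these data on the ends define a map $\Phi_z$ between the complexes $\widetilde C$. These maps and their homotopies are $H$-equivariant, so they descend to every $C_{[K]}$. In Proposition \ref{glue} we may perturb the glued system to be regular. That proposition and Proposition \ref{homotopy} give
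\begin{equation}\label{comp}
\Phi_{z'}\circ\Phi_z\simeq\Phi_{zz'} .
\end{equation}
When the two data agree, $\Phi_1$ can be computed from \eqref{flow} itself. Its index-zero solutions are the constants. For a constant $\gamma$, Proposition \ref{glue} gives $[\gamma]\circ[\gamma]=[\gamma]$. So $[\gamma]$ is the identity, and $\Phi_1\simeq\mathrm{id}$.

Thus the maps $\Phi_1$ are a transitive system of isomorphisms between the homology groups for different data. This proves part 1. By \eqref{comp}, $a\cdot z=\Phi_z(a)$ is an action of $\bA(Y)$ which commutes with these isomorphisms. It lowers the degree by $m=\deg z$. This proves part 2.

Reversing $t$ identifies the solutions on $\R\times Y$ with those on $\R\times(-Y)$, for the functional $-\cL$ and the perturbation $-q$. For $-Y$ use the time reversal of $\Lambda$ as the reference operator. This only tensors all the groups $\fo_{-Y}(x)$ with one fixed infinite cyclic group. Then $\fo_{-Y}(x)=\fo(\R\times Y;\ell_x,\Lambda)$, and excision gives
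\[
\fo(x)\otimes\fo_{-Y}(x)\cong\fo(\R\times Y;\Lambda,\Lambda)=\Z,\qquad \gr_{-Y}=-\gr_Y .
\]
An orientation $\delta$ of $D_\gamma$ acts on these groups from the two sides, and $\la a\delta,b\ra=\la a,\delta b\ra$ by associativity. So $\partial$ and $\Phi_z$ for $-Y$ are the transposes of those for $Y$. Reversing time reverses the order of tensor factors, which introduces signs depending only on degrees; these are absorbed in our convention of acting on the left for $-Y$. Part 3 follows.
\end{proof}

\subsection{Variants of the Seiberg-Witten-Floer homology}

\begin{proof}[Proof of Theorem \ref{main1}, part 4]
If $K\subset\ker n$, then $C_{[K]}$ is $\Z$-graded by \eqref{gr}. The proofs of invariance, of the module structure and of duality were $H$-equivariant, so they apply to $C_{[K]}$. The pairing is the one in which the $K$-orbits of monopoles give dual bases. The group $H/K$ acts on $C_{[K]}$, and $[u]$ has degree $-n(u)$ by \eqref{gr}. The quotient maps $C_{[K_1]}\to C_{[K_2]}\to C_{[H]}$ commute with every $\Phi_z$.

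Finally, $H/\ker n\cong\Z$ acts freely on $C_{[\ker n]}$, and a generator shifts degrees by $d$. So $\pi$ maps the chains of degree $m$ isomorphically onto the chains of $C_{[H]}$ of degree $m\bmod d$. This gives the periodicity.
\end{proof}

\section{Gluing formulae for 4-dimensional Seiberg-Witten invariants}

\subsection{Relative invariants for 4-manifolds with boundary}

Attach an outgoing end to $X_+$, and choose a regular system $\bW_+$ whose constraints represent a monomial $z_+\in\bA(X_+)$. The gauge transformations of $X_+$ restrict to exactly the classes in $K_+$. So the limit of a gauge class of solutions is a monopole in $\widetilde\cB/K_+$. The finitely many index-zero classes therefore define a chain
\[
c_+=\sum_{y\in\widetilde\cB/K_+}\Phi_{\bW_+}(y)\ \in\ C_{[K_+]}(Y,\ft).
\]
By Proposition \ref{homotopy} this is a cycle, and its class $SW_{X_+}(\fs_+,z_+)$ is independent of the system and linear in $z_+$. Applying Proposition \ref{glue} to $\bW_+$ and a cylinder shows that the class is preserved by the isomorphisms $\Phi_1$. It also shows that $SW_{X_+}(\fs_+,\cdot)$ is $\bA(Y)$-linear.

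In the same way, a regular system $\bW_-$ on $X_-$ with an incoming end gives homomorphisms $\Phi_{\bW_-}(x):\fo(x)\to\Z$. These form a cycle $c_-\in C_{[K_-]}(-Y,-\ft)$, which represents $SW_{X_-}(\fs_-,z_-)$.

\subsection{Gluing formulae for the Seiberg-Witten invariants}

\begin{proof}[Proof of Theorem \ref{main2}]
By linearity we may take $z_\pm$ to be monomials. The structure $\fs_u$ is obtained by changing the identification of $\fs_+|_Y$ with $\ft$ by $u$. This changes each limit $y$ into $uy$, and so changes $c_+$ into $uc_+$. It therefore suffices to prove \eqref{formula} for $u=0$.

\emph{The count on a long neck.} Consider $\bW_T=\bW_+\#_T\bW_-$. By \eqref{exc}, the indices of $D_\gamma$ on $X_+$ and $X_-$, for a common limit, add up to $d_X(\fs_0)$. So $c_+$ and $c_-$ have complementary degrees exactly when $d_X(\fs_0)=\deg z_++\deg z_-$. Otherwise both sides of \eqref{formula} are zero.

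Two gauge classes, with limits $y_\pm\in\widetilde\cB/K_\pm$, have representatives with a common limit exactly when $y_+$ and $y_-$ have the same image in $\widetilde\cB/K$. Hence Proposition \ref{glue} gives, for large $T$,
\[
\Phi_{\bW_T}=\la\pi_+c_+,\pi_-c_-\ra .
\]

\emph{Removing the perturbation $q$.} A reducible solution stays outside the $\epsilon_0$-balls. By \eqref{mono}, $\cL$ would drop along the neck by at least $\delta_0^2T$. For large $T$ this contradicts the uniform bound in Lemma \ref{local}, whose proof does not use irreducibility or the constraints. So the equations have no reducible solutions.

Fix such a $T$, and scale $\chi$ to zero. As $q$ vanishes on reducibles, none appear in this family or in a small perturbation of it. By Propositions \ref{trans} and \ref{stokes}, $\Phi_{\bW_T}$ equals the count for $\chi=0$. That count is $SW_X(\fs_0,z_+z_-)$, by definition, computed with the stretched metric $g_T$ and the perturbation $\omega$.

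\emph{The chamber.} Suppose $b^+(X)=1$. Choose a closed 1-form $\beta$ on $Y$ which pairs non-trivially with $c_1(\ft)$. Choose $\zeta(s)=O(1/T)$, supported in the neck, with integral $1$. The class $a=[\zeta\,ds\wedge\beta]$ is independent of $T$ and has $a^2=0$. After changing the sign of $\beta$ if necessary, $c_1(\fs_0)\cdot a>0$.

Let $\varpi_T$ be the self-dual harmonic form of $g_T$ with $\varpi_T^2=1$ and $\varpi_T\cdot a>0$. By the Cauchy-Schwarz inequality, $\varpi_T\cdot a=O(T^{-1/2})$. The intersection form is Lorentzian, so $[\varpi_T]$ tends to infinity and its direction tends to that of $a$. Hence $c_1(\fs_0)\cdot\varpi_T\to+\infty$.

On the other hand, $\omega$ is an exact form plus a form supported on the cores and bounded independently of $T$. So $\int_X\omega\wedge\varpi_T=O(1)$. For large $T$ the pair $(g_T,\omega)$ thus lies in the chamber of $(g_T,0)$, and $c_1(\fs_0)\cdot\varpi_T>0$. This proves \eqref{formula}.

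\emph{The sum.} Two monopoles in $\widetilde\cB/K$ have the same image in $\cB$ exactly when some $[u]\in H/K$ takes one to the other, and this $[u]$ is unique. Therefore
\[
\sum_{[u]\in H/K}\la[u]\,\pi_+c_+,\pi_-c_-\ra=\la\pi c_+,\pi c_-\ra ,
\]
with finitely many non-zero terms. Those with $\fs_u\notin\mathcal S$ vanish, and \eqref{sum} follows.
\end{proof}

\end{document}
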